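\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{On approximation of non-archimedean analytic maps\\ into rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

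\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a smooth projective retract rational variety over a non-archimedean field. We prove that every analytic map from the closed polydisc of dimension $m$ into $Y$ is a uniform limit of regular maps defined on the whole affine $m$-space. This is a non-archimedean version of Gromov's Runge theorem. There is no restriction on $m$, on the residue field or on the reduction of $Y$, and finitely many places can be treated at once. Conversely, this approximation property over all valued extension fields characterizes retract rationality. As an application, every regular map from an affine space into a smooth projective specialization of $Y$ lifts to characteristic zero whenever $Y$ is defined over a number field.
\end{abstract}

\noindent\textbf{Key words and phrases.} Rigid analytic map, regular map, approximation, Oka principle, retract rational variety.

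\noindent\textbf{Mathematics subject classification (2020).} 14G22, 14M20, 32P05, 32Q56.

\section{Introduction}\label{sec:1}

This paper deals with Runge approximation of non-archimedean analytic maps into projective varieties. In complex geometry, the basic theorem of this kind goes back to Gromov \cite{Gromov}, and its algebraic form is due to Forstneri\v{c} \cite{Forstneric}. It says that a holomorphic map from a neighborhood of a compact convex set in $\C^m$ into an algebraically elliptic variety is a uniform limit of regular maps defined on $\C^m$. By a theorem of Banecki \cite{Banecki1}, it applies to all smooth projective rational varieties. We ask which projective varieties satisfy the same theorem over non-archimedean fields, and give an answer in Theorem~\ref{th:main}.

A \emph{variety} over a field $k$ is a geometrically integral quasiprojective $k$-scheme, and a \emph{regular map} is a morphism of $k$-schemes. A variety $Y$ is \emph{retract rational} if there are rational maps $\sigma\colon Y\dashrightarrow\PP^N$ and $R\colon\PP^N\dashrightarrow Y$ such that $R\circ\sigma$ is defined and equal to the identity. Rational and stably rational varieties have this property.

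By a \emph{valued field} we mean a field $K$ together with a finite nonempty set $S$ of pairwise inequivalent nontrivial non-archimedean absolute values, such that the completion $K_v$ is separable over $K$ for each $v\in S$. Separability is automatic if $K$ has characteristic zero, if $K$ is a global field, or if $S=\{v\}$ and $K=K_v$. For $z=(z_1,\dots,z_m)$, let $T_v=K_v\langle z\rangle$ be the Tate algebra with its Gauss norm $\norm{\cdot}_v$, and put
\[
T=\prod_{v\in S}T_v,\qquad \norm{g}=\max_{v\in S}\norm{g_v}_v .
\]
Thus $T$ is the ring of analytic functions on the disjoint union $\B^m$ of the closed unit polydiscs over the fields $K_v$.

A tuple of elements of a ring is \emph{unimodular} if its entries generate the unit ideal. Let $Y\subseteq\PP^n$ be a projective variety over $K$. Since the rings $T_v$ are factorial, an \emph{analytic map} $f\colon\B^m\to Y$ is given by a unimodular tuple $f\in T^{n+1}$ that satisfies the equations of $Y$ and is unique up to a unit. Likewise, a regular map $G\colon\A^m_K\to Y$ is given by a tuple that is unimodular over $K[z]$. We say that $f$ can be \emph{approximated by regular maps} if, for every $\varepsilon>0$, there are a regular map $G\colon\A^m_K\to Y$ and a unit $e\in T$ with
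\[
\norm{eG-f}<\varepsilon .
\]
This is the same as uniform approximation on $\B^m$ in the chordal metric of $\PP^n$. Note that $G$ has to be defined over $K$, and at every point of $\A^m$.

We can now state the main theorem.

\begin{theorem}\label{th:main}
For a smooth projective variety $Y$ over a field $k$, the following conditions are equivalent:
\begin{enumerate}[label=\normalfont(\alph*)]
\item For every valued field $K$ containing $k$ and every $m\geq0$, each analytic map $\B^m\to Y_K$ can be approximated by regular maps.
\item $Y$ is retract rational.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) needs only the case $m=0$, which is weak approximation. It is a form of Saltman's lifting criterion \cite{Saltman}. The substance of the theorem is the implication (b)$\Rightarrow$(a), proved in Section~\ref{sec:4} by means of the results of Sections \ref{sec:2} and~\ref{sec:3}. For $m\geq2$ it is not obvious even when $Y=\PP^1$, since truncating two power series without common zeros usually creates common zeros outside the polydisc.

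The proof also gives an exact factorization.

\begin{corollary}\label{cor:factor}
Let $Y$ be a smooth projective retract rational variety over a valued field $K$. Then every analytic map $f\colon\B^m\to Y$ is of the form $G\circ\tau$, where $\tau\colon\B^m\to\A^N$ is analytic and $G\colon\A^N_K\to Y$ is regular, for some $N$.
\end{corollary}

\begin{corollary}\label{cor:interp}
Let $Y$ be a smooth projective retract rational variety over a complete non-archimedean field $K$, and let $\Sigma$ be a finite, possibly nonreduced, analytic subspace of $\B^m$. Then every analytic map $f\colon\B^m\to Y$ can be approximated by regular maps that agree with $f$ on $\Sigma$.
\end{corollary}

\begin{proof}
Write $f=G\circ\tau$ as in Corollary~\ref{cor:factor}. The dense subring $K[z]$ of $T$ maps onto the finite-dimensional algebra $\mathcal O(\Sigma)$. Hence $\tau$ is a limit of polynomial maps that agree with it on $\Sigma$.
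\end{proof}

\begin{example}
Let $K=\C_p$. The corollaries apply to smooth cubic surfaces and all other smooth projective rational surfaces, to smooth complete intersections of two quadrics of dimension at least $2$, to flag varieties and smooth projective toric varieties, and to all their iterated blowups along smooth centers. These varieties may have bad reduction, and $p$ is arbitrary.
\end{example}

As far as we know, no Runge theorem for general rational targets has been available in this setting. Work on analytic maps into projective varieties has mostly concerned their degeneracy, see \cite{ACW,Cherry,JV}. In the direction of the Oka principle there are results on vector bundles, see \cite{KST,Lutkebohmert}. The complex proof does not carry over. It cuts a homotopy into small steps and lifts each step through a spray, whereas in an ultrametric space a sum of small steps remains small. In fact, Gromov's hypothesis is no longer sufficient.

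\begin{example}\label{ex:elliptic}
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item Smooth complex quartic double solids are algebraically elliptic \cite{DKZ}. A very general one has no Chow-theoretic decomposition of the diagonal \cite{Voisin}, so it is not retract rational \cite{CTP}. It therefore fails condition (a) of Theorem~\ref{th:main}.

\item Projectivity cannot be dropped, even for $K=\C_p$ and $m=1$. The group $\PGL_p\subseteq\PP^{p^2-1}$ is rational. It is algebraically elliptic because it is generated by unipotent subgroups. Let
\[
f(z)=\operatorname{diag}(1+cz,1,\dots,1),\qquad |p|<|c|<1 .
\]
A regular map $\A^1\to\PGL_p$ is given by a polynomial matrix $G$ with constant nonzero determinant. If $eG$ were close to $f$, then the $p$th power $e^p\det G$ would be close to the unit $1+cz$. Elements close to $1$ are $p$th powers, so $1+cz$ would have a $p$th root in $T$. This root would have norm $1$, while its coefficient of $z$ would have absolute value $|c/p|>1$, which is impossible.
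\end{enumerate}
\end{example}

Theorem~\ref{th:main} has the following purely algebraic consequence.

\begin{theorem}\label{th:lift}
Let $K$ be a valued field such that all $v\in S$ are discrete. Let $O\subseteq K$ be the intersection of their valuation rings, and let $\fa$ be a nonzero ideal contained in the Jacobson radical of $O$. Let $\YY\subseteq\PP^n_O$ be a smooth projective $O$-scheme whose generic fiber is a retract rational variety. Then the reduction map
\[
\YY\bigl(O[z_1,\dots,z_m]\bigr)\to\YY\bigl((O/\fa)[z_1,\dots,z_m]\bigr)
\]
is surjective for every $m$.
\end{theorem}

For instance, if $O=\Z_{(p)}$, then every regular map from $\A^m_{\mathbb F_p}$ into the special fiber lifts to a regular map over $\Z_{(p)}$. Smoothness alone gives only a formal lifting.

Our proof of (a)$\Rightarrow$(b) uses a field that is not complete. We do not determine all the varieties for which approximation holds over one fixed complete field, such as $\C_p$.

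The paper is organized as follows. In Section~\ref{sec:2} we remove the indeterminacy of a rational map that is regular on $\B^m$. We use the shears from which Gromov \cite{Gromov} and Winkelmann \cite{Winkelmann} built sprays and automorphisms of complements of subvarieties of codimension two, together with a variant of Suslin's monic polynomial theorem \cite[Chapter~III, \S3]{Lam}. Section~\ref{sec:3} provides the passage from analytic maps to rational ones. The idea of descending data along a divisor from an \'etale neighborhood to affine space is that of the presentation lemmas of Lindel and Gabber, see \cite{CTHK,Lindel}. Banecki \cite{Banecki1} combined it with rational retractions in order to extend germs of regular maps. To make it work on an entire polydisc, we push the unwanted sheets away, as Akbulut and King \cite{AK} did for real algebraic sets; see also \cite{Banecki2}. Theorem~\ref{th:main} and Corollary~\ref{cor:factor} are proved in Section~\ref{sec:4}, and Theorem~\ref{th:lift} in Section~\ref{sec:5}.

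\section{Avoiding subvarieties of codimension two}\label{sec:2}

We first collect the facts about Tate algebras that will be used. They can be found in \cite[Chapters 5--7]{BGR}.

\begin{notation}\label{not:2}
From now on $K$ is a valued field. For $m\geq1$ we write $z'=(z_1,\dots,z_{m-1})$, $T'_v=K_v\langle z'\rangle$ and $T'=\prod_vT'_v$.

By weak approximation, $K[z]$ is dense in $T$. Consequently,
\begin{equation}\label{eq:nearone}
\text{if $I\subseteq K[z]$ is an ideal with $IT=T$, then $1$ is in the closure of $I$.}
\end{equation}
Each $T_v$ is a noetherian Jacobson domain, its norm is multiplicative, and its residue fields at maximal ideals are finite over $K_v$.

A \emph{Weierstrass polynomial} is a monic polynomial $\omega\in T'_v[z_m]$ of norm $1$. Division with remainder gives $T_v/(\omega)=T'_v[z_m]/(\omega)$. An element of $T$ is \emph{distinguished} if each of its components is a unit times a Weierstrass polynomial. By the preparation theorem, this is an open condition.

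For a positive integer $t$, the substitution
\begin{equation}\label{eq:nagata}
z_i\mapsto z_i+z_m^{t^{m-i}}\quad(i<m),\qquad z_m\mapsto z_m
\end{equation}
is an isometric automorphism of $T$ that preserves $K[z]$. An element of $T$ with nonzero components becomes distinguished under \eqref{eq:nagata} for all large $t$.

We call a polynomial \emph{lex-monic} if its leading coefficient is $1$ for the lexicographic order with $z_1>\dots>z_m$. Such a polynomial becomes monic in $z_m$ under \eqref{eq:nagata} for all large $t$. The unit ideal is regarded as having infinite height.
\end{notation}

\begin{lemma}\label{lem:onevar}
Let $V$ be a valuation ring of rank one. If an ideal of $V[X]$ contains a nonzero constant $c$ and a polynomial $p$ with at least one unit coefficient, then it contains a monic polynomial.
\end{lemma}

\begin{proof}
Write $p=p_0-p_1$, where $p_0$ is the sum of the terms with unit coefficients. Since $V$ has rank one, $p_1^d\in cV[X]$ for large $d$. As $p_0^d\equiv p_1^d \pmod p$, the ideal contains $p_0^d$, whose leading coefficient is a unit.
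\end{proof}

For a discrete valuation the next lemma is a case of Suslin's theorem. We give a proof because our valuation rings need not be noetherian.

\begin{lemma}\label{lem:monic}
Let $O_v\subseteq K$ be the valuation ring of some $v\in S$. Let $J\subseteq O_v[z]$ be an ideal that contains a polynomial of $v$-norm $1$ and is such that $JK[z]$ has height at least $2$. Then $J$ contains a lex-monic polynomial.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, then $J$ contains a unit. Let $m\geq1$ and $y=(z_2,\dots,z_m)$. Let $J'\subseteq O_v[y]$ be the ideal formed by $0$ and the leading coefficients, with respect to $z_1$, of the elements of $J$. It suffices to show that $J'$ satisfies the two hypotheses of the lemma. By the assumption on the height, $J$ contains a nonzero element of $O_v[y]$.

The localization $V$ of $O_v[y]$ at the polynomials of norm $1$ is the valuation ring of the Gauss norm on $K(y)$. By Lemma~\ref{lem:onevar}, $JV[z_1]$ contains a monic polynomial. Clearing denominators, we find an element of norm $1$ in $J'$.

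Now let $g\in K[y]$ be irreducible, and take $V=K[y]_{(g)}$. Since $J\not\subseteq gK[z]$, Lemma~\ref{lem:onevar} applies again and gives $J'\not\subseteq gK[y]$. Hence $J'K[y]$ has height at least $2$.
\end{proof}

\begin{proposition}\label{prop:avoid}
Let $I\subseteq K[z]$ be an ideal of height at least $2$ with $IT=T$, and let $Z\subseteq\A^m_K$ be its zero locus. Then for every $\varepsilon>0$ there is a regular map $\varphi\colon\A^m_K\to\A^m_K\setminus Z$ such that $\norm{\varphi_i-z_i}<\varepsilon$ for $i=1,\dots,m$.
\end{proposition}

\begin{proof}
We use induction on $m$. If $m\leq1$, then $Z$ is empty, so let $m\geq2$. Put $O=\bigcap_vO_v$.

By \eqref{eq:nearone} and Lemma~\ref{lem:monic}, each ideal $I\cap O_v[z]$ contains a lex-monic polynomial $p_v$. After multiplying by monomials, we may assume that all $p_v$ have the same leading monomial. Choose $c_v\in K$ with $\sum c_v=1$ such that $c_v$ is close to $1$ at $v$ and close to $0$ at the other places of $S$. Then $p=\sum c_vp_v$ is a lex-monic element of $I\cap O[z]$. The assertion is invariant under \eqref{eq:nagata}, so we may assume that $p$ is monic in $z_m$.

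Choose $q\in I$ with $\norm{q-1}$ small, in particular less than $1$. Let $\delta\in O[z']$ be the determinant of multiplication by $q$ on the finite free $O[z']$-module $O[z]/(p)$. Then
\[
\delta\in(p,q)\subseteq I\qquad\text{and}\qquad\norm{\delta-1}\leq\norm{q-1}.
\]
Since $O$ is infinite, there is $c\in O$ such that the hyperplane $z_m=c$ contains no irreducible component of $Z$. The section $Z_c\subseteq\A^{m-1}_K$ of $Z$ by this hyperplane has codimension at least $2$. Its ideal contains $q(z',c)$, which is a unit of $T'$. By induction, there is a regular map $\psi\colon\A^{m-1}_K\to\A^{m-1}_K\setminus Z_c$ arbitrarily close to the identity. Define
\[
\varphi(z)=\bigl(\psi(z'),\;c+\delta(\psi(z'))\,(z_m-c)\bigr).
\]
At a point where $\delta(\psi(z'))\neq0$, we have $\varphi(z)\notin Z$ because $\delta$ vanishes on $Z$. At any other point, $\varphi(z)=(\psi(z'),c)\notin Z$. Finally, $\varphi$ is as close to the identity as required if $\norm{q-1}$ is small and $\psi$ is close to the identity.
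\end{proof}

\section{Algebraization along a divisor}\label{sec:3}

An analytic solution of a system of polynomial equations is in general not a limit of rational solutions. We show that it is a limit of rational solutions \emph{modulo a divisor}, provided that the equations have constant coefficients and the divisor is allowed to move.

\begin{notation}\label{not:3}
Let $\Lambda\subseteq K(z)$ be the localization of $K[z]$ at the polynomials that are units in $T$. It is a factorial domain and a dense subring of $T$.

The homomorphism $K[z]\to T_v$ is regular, that is, flat with geometrically regular fibers. Indeed, $K[z]\to K_v[z]$ is regular since $K_v/K$ is separable. At every maximal ideal of $T_v$, the map $K_v[z]\to T_v$ induces an isomorphism of completed local rings. As $K_v[z]$ is excellent, this map is regular too, see \cite[Theorem~32.1]{Matsumura}.

In particular, $\Lambda\to T$ is flat. By \eqref{eq:nearone}, it is faithfully flat.
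\end{notation}

The first lemma is a standard form of Artin approximation; compare \cite{Bosch}. It will be applied in $m-1$ variables.

\begin{lemma}\label{lem:artin}
Let $v\in S$, and let $y\in(T'_v)^l$ be a solution of a system of polynomial equations with coefficients in $K$. Then there are an \'etale $K[z']$-algebra $E$, a $K[z']$-homomorphism $\beta\colon E\to T'_v$ and a solution $\tilde y\in E^l$ such that $\beta(\tilde y)$ is arbitrarily close to $y$. Moreover, the induced map $E\otimes_{K[z']}T'_v\to T'_v$ is the projection onto a direct factor.
\end{lemma}

\begin{proof}
Popescu's theorem says that a regular homomorphism of noetherian rings is a filtered colimit of smooth ones, see \cite{Popescu} or \cite[Tag 07GC]{Stacks}. Furthermore, every smooth algebra is a retract of a standard smooth one \cite[Tag 07CH]{Stacks}. Hence $y$ is the image, under a $K[z']$-homomorphism $A\to T'_v$, of a solution in an algebra
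\[
A=K[z'][X_1,\dots,X_N]/(g_1,\dots,g_c)
\]
in which $\det(\partial g_i/\partial X_j)_{i,j\leq c}$ is invertible.

Let $\xi_j\in T'_v$ be the image of $X_j$. For $j>c$, choose $\xi_j^*\in K[z']$ close to $\xi_j$. The implicit function theorem in the Banach algebra $T'_v$ gives $\xi^*_j$ close to $\xi_j$, for $j\leq c$, such that $g_i(\xi^*)=0$ for all $i$. Take $E=A/(X_j-\xi_j^*:j>c)$ and $\beta(X_j)=\xi_j^*$. The last assertion holds because a section of an affine \'etale morphism is an open and closed immersion.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $h\in T$ be distinguished. Let $Q$ be a quasi-finite $K[z']$-algebra of finite type. Let $\alpha\colon Q\to T/(h)$ be a $K[z']$-homomorphism such that the induced map $Q\otimes_{K[z']}T'\to T/(h)$ is the projection onto a direct factor. Then for every $\varepsilon>0$ there is a $T'$-algebra automorphism $\theta$ of $T$ with the following properties:
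\begin{enumerate}[label=\normalfont(\roman*)]
\item $\norm{\theta(g)-g}\leq\varepsilon\norm{g}$ for all $g\in T$.
\item If the class of $g$ modulo $h$ belongs to $\alpha(Q)$, then $\theta(g)$ is a limit of elements of $\Lambda$ that are congruent to $\theta(g)$ modulo $\theta(h)T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F=T/(h)$. By Zariski's main theorem \cite[Tag 00QB]{Stacks}, there is a finite $K[z']$-subalgebra $\overline Q\subseteq Q$ such that $\Spec Q\to\Spec\overline Q$ is an open immersion. Thus $\Spec F$ is open in $\Spec(\overline Q\otimes_{K[z']}T')$. It is also closed, because $F$ is finite over $T'$. We get a decomposition
\[
\overline Q\otimes_{K[z']}T'=F\times F^\flat
\]
of finite Banach $T'$-algebras, in which the image of $\overline Q$ is dense.

Choose $\lambda\in K$ with $|\lambda|_v>1$ for all $v\in S$, and then $\zeta\in\overline Q$ whose image is close to $(z_m,\lambda)\in F\times F^\flat$. Then $\alpha(\zeta)$ is the class of $z_m+\eta$, where $\eta\in T$ is as small as we wish, and
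\begin{equation}\label{eq:large}
|\zeta|>1\quad\text{at every maximal ideal of }F^\flat .
\end{equation}
The substitution $g\mapsto g(z',z_m+\eta)$ differs from the identity by an operator of norm at most $\norm\eta<1$, so it is an isometric automorphism of $T$. Let $\theta$ be its inverse. If $\eta$ is small, then (i) holds and $\theta(h)$ is distinguished.

Regard $\overline Q$ and $Q$ as $K[z]$-algebras by letting $z_m$ act as $\zeta$. Since $\theta(z_m+\eta)=z_m$, the composite $\theta\circ\alpha\colon Q\to T/(\theta(h))$ is a $K[z]$-homomorphism. We claim that it induces an isomorphism
\begin{equation}\label{eq:iso}
Q\otimes_{K[z]}T\cong T/(\theta(h)).
\end{equation}
Indeed,
\[
\overline Q\otimes_{K[z]}T=(F\otimes_{T'[z_m]}T)\times(F^\flat\otimes_{T'[z_m]}T).
\]
The second factor is a finite $T$-algebra. At any of its maximal ideals we would have $|\zeta|=|z_m|\leq1$, contrary to \eqref{eq:large}, so it is zero. As for the first factor, $\theta$ identifies $F$ with the $T'[z_m]$-algebra $T/(\theta(h))$. Each component of the latter has the form $T'_v[z_m]/(\omega)$ for a Weierstrass polynomial $\omega$, and is therefore unchanged by tensoring with $T_v$ over $T'_v[z_m]$. This proves \eqref{eq:iso} with $\overline Q$ in place of $Q$. The claim follows since $\Spec F$ lies over the open subscheme $\Spec Q$.

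By \eqref{eq:iso} and faithful flatness, the map $\Lambda\to Q\otimes_{K[z]}\Lambda$ is surjective, and its kernel $J$ satisfies $JT=\theta(h)T$. In particular, $J$ is dense in $\theta(h)T$. Suppose that the class of $g$ is in $\alpha(Q)$. By surjectivity, some $g_0\in\Lambda$ is congruent to $\theta(g)$ modulo $\theta(h)T$. Then $\theta(g)$ is in the closure of $g_0+J$, which proves (ii).
\end{proof}

We come to the main result of this section.

\begin{theorem}\label{th:divisor}
Let $P$ be a finite tuple of polynomials in $K[X_1,\dots,X_l]$. Let $x\in T^l$ satisfy $P(x)=0$, and assume that every component of $x_1\in\prod_vT_v$ is nonzero. Then there is $\hat x\in\Lambda^l$, arbitrarily close to $x$, such that
\[
P(\hat x)\equiv0\pmod{\hat x_1T}.
\]
\end{theorem}

\begin{proof}
If $m=0$, then $x_1$ is a unit and any $\hat x$ close to $x$ will do. Let $m\geq1$. The substitution \eqref{eq:nagata} preserves $\Lambda$ and fixes the coefficients of $P$, so we may assume that $x_1$ is distinguished.

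Fix $v\in S$ and work in $T_v$. Let $\omega$ be the Weierstrass polynomial of $x_1$, of degree $d$. Division gives
\[
x=\omega b+\rho ,
\]
where $b\in T_v^l$ and the entries of $\rho\in T'_v[z_m]^l$ have degree less than $d$. Here $\rho_1=0$ and $b_1$ is a unit. The remainder of $P(\rho)$ on division by $\omega$ is zero. Together with $\rho_1=0$, this is a system of polynomial equations over $K$ in the coefficients of $\rho$ and the nonleading coefficients of $\omega$.

Apply Lemma~\ref{lem:artin} to this system. We get an \'etale $K[z']$-algebra $E_v$, a homomorphism $E_v\to T'_v$, and a solution $(\tilde\omega,\tilde\rho)$ over $E_v$ whose image $(\omega^*,\rho^*)$ is close to $(\omega,\rho)$. In particular, $\omega^*$ is a Weierstrass polynomial. Put
\[
x^*=\omega^*b+\rho^*,\qquad Q_v=E_v[z_m]/(\tilde\omega).
\]
Then $x^*$ is close to $x$, we have $x_1^*T_v=\omega^*T_v$, and $P(x^*)\equiv0$ modulo $x_1^*T_v$. The algebra $Q_v$ is quasi-finite and of finite type over $K[z']$; it is zero if $d=0$. The natural map $Q_v\to T_v/(\omega^*)$ sends $\tilde\rho$ to the class of $x^*$. By the last assertion of Lemma~\ref{lem:artin}, it exhibits $T_v/(\omega^*)$ as a direct factor of $Q_v\otimes_{K[z']}T'_v$.

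Doing this for every $v$, we get $x^*\in T^l$ such that $h=x_1^*$ and $Q=\prod_vQ_v$ satisfy the hypotheses of Lemma~\ref{lem:descent}. Let $\theta$ be the automorphism provided by that lemma, and put $y=\theta(x^*)$. Then $y$ is close to $x$. Since $\theta$ fixes the coefficients of $P$, we have $P(y)\equiv0$ modulo $y_1T$. Moreover, there is $\hat x\in\Lambda^l$ arbitrarily close to $y$ with $\hat x\equiv y$ modulo $y_1T$, and hence $P(\hat x)\equiv0$ modulo $y_1T$.

Finally, write $\hat x_1=y_1(1+s)$ with $s\in T$. The Gauss norms are multiplicative, so $\norm s<1$ once $\hat x$ is close enough to $y$. Thus $\hat x_1T=y_1T$, as required.
\end{proof}

\section{Proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:factor}}\label{sec:4}

We first treat analytic maps that lift meromorphically through a rational map from a projective space. The target may be singular here.

\begin{theorem}\label{th:liftable}
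Let $Y\subseteq\PP^n_K$ be a projective variety, and let $R=(R_0,\dots,R_n)$ be a tuple of forms over $K$ defining a rational map $\PP^N\dashrightarrow Y$. Let $f\colon\B^m\to Y$ be an analytic map. Assume that
\begin{equation}\label{eq:lift}
R(a)=uf
\end{equation}
for some $a\in T^{N+1}$ and some $u\in T$ with nonzero components. Then $f$ can be approximated by regular maps.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:divisor} to the solution $(u,a,f)$ of \eqref{eq:lift}. We get a nearby tuple $(\hat u,\hat a,\hat f)$ with entries in $\Lambda$ such that
\[
R(\hat a)-\hat u\hat f=\hat u s,\qquad s\in T^{n+1}.
\]
The left side tends to $0$ as the approximation improves, while $\norm{\hat u}_v=\norm u_v>0$ for all $v$. Hence $s$ tends to $0$. The tuple $g=\hat f+s$ is therefore close to $f$, and in particular unimodular over $T$.

We have $\hat ug=R(\hat a)$, so $g$ satisfies the equations of $Y$. By faithful flatness, $g$ has entries in $\Lambda$ and is unimodular over $\Lambda$. Write $g=eG$, where $e\in K(z)$ and the entries of $G\in K[z]^{n+1}$ have no common factor. Since $\Lambda$ is a localization of $K[z]$, they have no common factor in $\Lambda$ either. Thus $e\in\Lambda$, and $e$ is a unit because $g$ is unimodular.

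The ideal $I\subseteq K[z]$ generated by the entries of $G$ has height at least $2$ and satisfies $IT=T$. Let $\varphi$ be given by Proposition~\ref{prop:avoid}. The entries of $G\circ\varphi$ have no common zero on $\A^m_K$, so they define a regular map $\A^m_K\to Y$. As $\varphi$ tends to the identity, $e\cdot(G\circ\varphi)$ tends to $g$.
\end{proof}

The image of $f$ may lie in the set where a given rational retraction is undefined. We deal with this by thickening $f$.

\begin{lemma}\label{lem:thicken}
Let $Y\subseteq\PP^n_K$ be a smooth projective variety, and let $f\colon\B^m\to Y$ be analytic. Then there are an integer $r$ and an analytic map $\tilde f\colon\B^{m+r}\to Y$, in the variables $(z,t)$, with $\tilde f(z,0)=f(z)$ and the following properties:
\begin{enumerate}[label=\normalfont(\roman*)]
\item If a form $H$ over $K$ does not vanish identically on $Y$, then $H(\tilde f)$ has nonzero components.
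\item If a tuple $g\in T\langle t\rangle^{n+1}$ satisfies the equations of $Y$ and is sufficiently close to $\tilde f$, then $g(z,\tau(z))=f(z)$ for some $\tau\in T^r$ of norm less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=(p_1,\dots,p_b)$ generate the homogeneous ideal of $Y$. The punctured cone $C\subseteq\A^{n+1}\setminus\{0\}$ over $Y$ is smooth, say of codimension $c$. Hence the Jacobian matrix $D\colon T^{n+1}\to T^b$ of $p$ at $f$ has constant rank $c$, and its kernel $N$ and image $M$ are direct summands. Choose a decomposition $T^{n+1}=N\oplus N'$ and a projection $\pi\colon T^b\to M$. Since $D\colon N'\to M$ is an isomorphism, the contraction principle shows that for each small $w\in N$ the equation
\begin{equation}\label{eq:implicit}
\pi\,p(f+w+w')=0
\end{equation}
has a unique small solution $w'\in N'$. The same holds after extending scalars to $T\langle t\rangle$.

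Take small generators $w_1,\dots,w_r$ of $N$. Put $w=\sum t_iw_i$ and $\tilde f=f+w+w'$. This tuple is unimodular, being close to $f$. The iteration that produces $w'$ shows that $w'$ has no terms of degree less than $2$ in $t$.

Let $x$ be a maximal ideal of $T$. Over its residue field, $\pi(x)\,p=0$ amounts to $c$ equations that vanish on $C$ and have independent differentials at $f(x)$. They therefore define $C$ near $f(x)$, and \eqref{eq:implicit} gives $p(\tilde f(x,t))=0$ as a power series in $t$. Since $x$ is arbitrary, $p(\tilde f)=0$. Thus $\tilde f$ is a map into $Y$.

For each $v\in S$, the derivative of $t\mapsto\tilde f_v(0,t)$ at $t=0$ maps onto the tangent space of $C$ at $f_v(0)$. So the local ring of $C_{K_v}$ at this point embeds in $K_v[[t]]$. As $C_{K_v}$ is integral, (i) follows.

To prove (ii), let $\pi_N$ be the projection onto $N$ along $N'$. The map
\[
T^r\to N,\qquad\tau\mapsto\sum\tau_iw_i
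\]
is a split linear surjection, and on the unit ball it equals $\pi_N(\tilde f(z,\tau)-f)$. Replacing $\tilde f$ by $g$ changes it by a map whose size and Lipschitz constant on the unit ball are $O(\norm{g-\tilde f})$. By the contraction principle, $\pi_N(g(z,\tau)-f)=0$ for some small $\tau$. Then $g(z,\tau)-f$ is a small element of $N'$ that solves \eqref{eq:implicit} with $w=0$. By uniqueness it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (b), and embed $Y$ in $\PP^n$ with coordinates $y_0,\dots,y_n$. There are tuples of forms $\sigma$ and $R$ over $k$, with $R$ defining a rational map $\PP^N\dashrightarrow Y$, such that $R(\sigma(y))$ does not vanish identically on $Y$ and
\[
y_jR_i(\sigma(y))=y_iR_j(\sigma(y))\quad\text{on $Y$, for all $i,j$.}
\]
Let $f\colon\B^m\to Y_K$ be analytic, let $\tilde f$ be as in Lemma~\ref{lem:thicken}, and put $a=\sigma(\tilde f)$. Choose $c_j\in T\langle t\rangle$ with $\sum c_j\tilde f_j=1$. Then
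\[
R(a)=u\tilde f,\qquad\text{where } u=\sum c_jR_j(a).
\]
By Lemma~\ref{lem:thicken}(i), the components of $u$ are nonzero. Theorem~\ref{th:liftable} now gives a regular map $G\colon\A^{m+r}_K\to Y_K$ and a unit $e\in T\langle t\rangle$ with $eG$ arbitrarily close to $\tilde f$. Setting $t=0$, we obtain (a).

Conversely, assume (a). Since $k(Y)$ is separable over $k$, the variety $Y$ is birational to a hypersurface $H$ in some $\A^N_k$. Let $V$ be the local ring of $\A^N_k$ at the generic point of $H$. It is an excellent discrete valuation ring with residue field $k(Y)$, so its fraction field $K=k(\A^N)$ is a valued field in our sense. By smoothness, the generic point of $Y$, viewed in $Y(k(Y))$, lifts to a point over the completion of $V$. Condition (a) with $m=0$ gives a point of $Y(K)=Y(V)$ with the same reduction. This point is a rational map $\A^N\dashrightarrow Y$ that is defined at the generic point of $H$ and restricts to the given birational map $H\dashrightarrow Y$. Hence (b) holds.
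\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
Take $G$ and $e$ as in the first part of the preceding proof, with $k=K$, and apply Lemma~\ref{lem:thicken}(ii) to $g=eG$. Since $e(z,\tau(z))$ is a unit of $T$, the map $f$ is the composite of $z\mapsto(z,\tau(z))$ and $G$.
\end{proof}

\section{Lifting of regular maps}\label{sec:5}

In this section $K$, $O$ and $\fa$ are as in Theorem~\ref{th:lift}. The unit ball $T^\circ$ of $T$ is the $\fa$-adic completion of $O[z]$. A prime ideal of $O[z]$ either meets $O$ in zero or contains $\fa$. Hence a tuple over $O[z]$ is unimodular as soon as it is unimodular over both $K[z]$ and $(O/\fa)[z]$.

\begin{proof}[Proof of Theorem~\ref{th:lift}]
The ring $O/\fa$ is artinian, so every line bundle on $\A^m_{O/\fa}$ is trivial. A point of $\YY((O/\fa)[z])$ is therefore given by a unimodular tuple. The punctured cone over $\YY$ is smooth over $O$, so this tuple lifts successively modulo all powers of $\fa$. We get a unimodular tuple $f$ over $T^\circ$ that satisfies the equations of $\YY$.

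By Theorem~\ref{th:main}, there are a regular map $G\colon\A^m_K\to\YY_K$ and a unit $e\in T$ with $eG\equiv f$ modulo $\fa T^\circ$. After multiplying $G$ by a constant and $e$ by its inverse, we may assume that $\norm G_v=1$ for all $v$. Then $G$ has entries in $O[z]$. Moreover, $\norm e_v=1$ for all $v$, so $e$ is a unit of $T^\circ$. Thus $G$ is unimodular modulo $\fa$, and hence over $O[z]$. It defines the required point of $\YY(O[z])$.
\end{proof}

We end with an application of Proposition~\ref{prop:avoid} to matrices. It cannot be obtained by lifting elementary factors, since $\SL_2$ of a polynomial ring in two or more variables over a field is not generated by elementary matrices \cite{Cohn}.

\begin{proposition}
The reduction map $\SL_2(O[z])\to\SL_2((O/\fa)[z])$ is surjective for every $m$.
\end{proposition}

\begin{proof}
Let $M\in\SL_2((O/\fa)[z])$, and lift its first row to $(a,b)\in O[z]^2$ with $a\neq0$. An irreducible factor of $a$ in $K[z]$ divides $b+c$ for at most one $c\in\fa$. So we may assume that $a$ and $b$ have no common factor in $K[z]$. They generate the unit ideal of $T$, since they do so modulo $\fa$.

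Proposition~\ref{prop:avoid} gives $\varphi\in O[z]^m$, congruent to the identity modulo $\fa$, such that $(a\circ\varphi,b\circ\varphi)$ is unimodular over $K[z]$. This pair is then unimodular over $O[z]$, so it is the first row of some $M'\in\SL_2(O[z])$. Modulo $\fa$, the matrix $M(M')^{-1}$ has first row $(1,0)$. It is therefore elementary and lifts to $\SL_2(O[z])$, which completes the proof.
\end{proof}

\end{document}
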